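\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=21mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\db}{\mathbf{db}}
\DeclareMathOperator{\den}{den}

\title{The chromatic number of degree-bounded graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $\db(G)$ be the largest average degree of a $C_4$-free induced subgraph of $G$. A hereditary family is \emph{degree-bounded} exactly when this parameter is bounded on it. Tomon proved that in such a family $K_r$-free graphs have subpolynomial chromatic number, and bipartite graphs of density bounded away from 1 have almost linear anticomplete pairs. He asked for the true order of magnitude in both problems. We improve his bounds and show that their form cannot be improved.
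\begin{enumerate}
\item For every fixed $r\geq3$, the largest chromatic number of an $n$-vertex $K_r$-free graph with $\db(G)\leq k$ is $\exp((\log n)^{1-2/k+O(1/k^2)})$. If $2s+2<k<2s+3$ for an integer $s\geq2$, it is $\exp((\log n)^{1-1/s+o(1)})$.
\item Bipartite graphs with classes of size $n$, density at most $1/2$ and $\db(G)\leq k$ have anticomplete pairs of size $n\exp(-(\log n)^{1-2/k+o(1)})$ across the classes. The exponent cannot be lowered below $1-O(1/\sqrt k)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A hereditary family of graphs is \emph{degree-bounded} if, for each $t$, its members with no $K_{t,t}$ subgraph have bounded average degree. The standard examples are string graphs, graphs with a forbidden induced tree, and graphs with no induced subdivision of a fixed graph; see the survey of Du and McCarty \cite{DM}. Following Tomon \cite{Tomon}, we write $\db(G)$ for the largest average degree of an induced subgraph of $G$ that has no $C_4$ subgraph. By theorems of Kwan, Letzter, Sudakov and Tran \cite{KLST} and of McCarty \cite{McC}, a hereditary family is degree-bounded if and only if $\db$ is bounded on it. We study graphs with $\db(G)\leq k$, where $k\geq2$ is a fixed real number.

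Tomon \cite{Tomon} showed that this condition forces almost linear independent sets in $K_r$-free graphs and almost linear anticomplete pairs in bipartite graphs. In both results he loses a factor of the form $\exp((\log n)^{1-b})$, while his examples only lose a power of $\log\log n$, and he asked to close these gaps. We show that a loss of the first kind is necessary. For a positive integer $s$, write
$$\psi_s(n)=(\log n)^{1-1/s}(\log\log n)^{1/s}.$$

\subsection{The chromatic number}

Du and McCarty \cite{DM} asked whether the triangle-free members of a degree-bounded family have chromatic number $n^{o(1)}$. Tomon's answer is that $K_r$-free graphs with $\db(G)\leq k$ satisfy $\chi(G)\leq\exp(O((\log n)^{1-b}))$ for some $b=b(k,r)>0$, which comes from an induction on $r$. Our first theorem gives an exponent that does not depend on $r$.

\begin{theorem}\label{thm:color}
Let $r\geq2$ and $s\geq1$ be integers, and let $k<2s+3$. Every $n$-vertex $K_r$-free graph $G$ with $\db(G)\leq k$ satisfies
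$$\chi(G)\leq\exp\big(O_{k,r,s}(\psi_s(n))\big).$$
\end{theorem}

Polylogarithmic bounds hold for all three families mentioned above, by results of Fox and Pach \cite{FP}, Bierbaumer and Buci\'c \cite{BB}, and Nguyen, Scott and Seymour \cite{NSS}. The lower bound recorded in \cite{Tomon} is $\Omega(\log\log n)$, from the segment graphs of Pawlik et al.\ \cite{Pawlik}, and shift graphs raise it to $\Omega(\log n)$ (see Section~\ref{sect:remarks}). One might therefore expect a polylogarithmic bound in general. This is false.

\begin{theorem}\label{thm:lower}
Let $s\geq2$ be an integer and $k>2s+2$. For every sufficiently large $n$ there is an $n$-vertex triangle-free graph $G$ with $\db(G)\leq k$ and
$$\alpha(G)\leq n\exp\left(-\frac{(\log n)^{1-1/s}}{(\log\log n)^5}\right).$$
\end{theorem}

The ranges of $k$ in the two theorems overlap, and there the exponents agree.

\begin{corollary}\label{cor:main}
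Let $r\geq3$ and $s\geq2$ be integers, and let $\chi_{k,r}(n)$ be the largest chromatic number of an $n$-vertex $K_r$-free graph with $\db(G)\leq k$. If $2s+2<k<2s+3$, then
$$\chi_{k,r}(n)=\exp\big((\log n)^{1-1/s+o(1)}\big).$$
If $2s+3\leq k\leq2s+4$, then the exponent lies between $1-1/s-o(1)$ and $1-1/(s+1)+o(1)$.
\end{corollary}

We prove Theorem~\ref{thm:lower} in Section~\ref{sect:lower} and Theorem~\ref{thm:color} in Section~\ref{sect:color}.

\subsection{Anticomplete pairs}

In a bipartite graph $G=(A,B;E)$, an \emph{anticomplete pair} consists of sets $X\subset A$ and $Y\subset B$ with no edge between them. If the density of $G$ is bounded away from 1, then excluding an induced tree gives such a pair of linear size \cite{SSS}. Assuming only $\db(G)\leq k$ and $|A|=|B|=n$, Tomon \cite{Tomon} found pairs of size $n\exp(-O((\log n)^{1-1/(2k)}))$. We lower the exponent to $1-1/\lfloor k/2\rfloor+o(1)$.

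\begin{theorem}\label{thm:pair}
Let $s\geq1$ be an integer, $k<2s+2$ and $\gamma>0$. If $G=(A,B;E)$ satisfies $\db(G)\leq k$ and $|E|\leq(1-\gamma)|A||B|$, then it has an anticomplete pair with
$$|X||Y|\geq|A||B|\exp\big(-O_{k,s,\gamma}(\psi_s(|A||B|))\big).$$
\end{theorem}

The examples in \cite{Tomon} have $\db(G)\leq28$ and $|X||Y|=O(n^2/\log\log n)$. The next theorem replaces $\log\log n$ by $\exp((\log n)^{3/4-o(1)})$ for this value of $k$, and the exponent tends to 1 as $k$ grows.

\begin{theorem}\label{thm:biplower}
Let $s\geq2$ be an integer, $k>s(s+1)$ and $c>0$. For infinitely many $n$ there is a bipartite graph $G=(A,B;E)$ with $|A|=|B|=n$, $|E|\leq n^{1+c}$ and $\db(G)\leq k$, in which every anticomplete pair satisfies
$$|X||Y|\leq n^2\exp\left(-\frac{(\log n)^{1-1/s}}{(\log\log n)^{4s}}\right).$$
\end{theorem}

These two theorems are proved in Sections~\ref{sect:pair} and~\ref{sect:biplower}, respectively.

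\section{Proof overview}

\noindent\textbf{Outline of the constructions.} As in \cite{Tomon}, we superimpose blow-ups of random graphs, called levels, at finer and finer scales. Suppose that the levels built so far have independence ratio at most $\alpha$. For Theorem~\ref{thm:lower}, the next level has degree about $1/(100\alpha)$. Inside any set that is independent so far, it is subcritical, and yet it lowers the independence ratio by a constant factor.

The difficulty is to use many levels. We index them by the leaves of an $R$-ary tree of height $s-1$, and obtain them from a common base graph by repeated random lifts. This gives $R^{s-1}$ levels with $\log n=R^{s+o(1)}$. In a $C_4$-free induced subgraph, there is a scale at which the vertices become separated from each other. The coarser levels contribute at most one edge per vertex; this is in essence the argument about lonely edges in \cite{Tomon}. The level at that scale contributes one more. The finer levels fall into $s-1$ groups, one for each height in the tree, and the lifts make each group nearly a forest. For Theorem~\ref{thm:biplower}, the levels are unions of complete bipartite graphs and the construction is recursive.

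\medskip
\noindent\textbf{Outline of the upper bounds.} Let $T=(\log n/\log\log n)^{1/s}$. We pass to a set $U$ in which shrinking by a factor $\beta$ reduces the degrees by a factor of at most $\beta^T$. Such a set is also the outcome of the density decrement in \cite{Tomon}. In place of the linear programs used there, we build a $C_4$-free subgraph directly. We keep a small set $X$ and a large set $Y$, each vertex of which has $j$ neighbors in $X$. The choice of $U$ guarantees many stars in $Y$ whose leaves have different neighbors in $X$. Sampling these stars increases $j$ by one, and multiplies $\log(|U|/|Y|)$ by about $T$. We can afford $s$ such steps.

To reach the range $k<2s+3$, we prepare one further neighbor for every vertex before choosing $U$, and we run the process on both sides of a system of dense blocks, so that the two results are joined by a matching. The blocks come from a theorem of Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}, and we separate them by sampling as in \cite{BB}. Edges inside neighborhoods are removed at the end by an improvement of Tur\'an's theorem, a device also used in \cite{KLST}.

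\section{Preliminaries}

\noindent\textbf{Notation.} Logarithms are natural. Implicit constants may depend on the fixed parameters in the theorems. We write $\den(F)$ for the maximum of $e(F')/v(F')$ over the nonempty subgraphs $F'$ of $F$. This quantity is subadditive under unions. In a given graph, $e(X)$ counts the edges inside $X$, and $e(X,Y)$ counts the adjacent ordered pairs in $X\times Y$. A homomorphism is \emph{locally injective} if it is injective on every neighborhood. Until the end of Section~\ref{sect:biplower}, $R$ is a large integer and $K=\lceil\log R\rceil$.

\begin{lemma}\label{lem:local}
If there is a locally injective homomorphism $F\to F'$, then $\den(F)\leq\den(F')$.
\end{lemma}
\begin{proof}
It suffices to bound $e(F)/v(F)$. Let $X_i$ be the set of vertices of $F'$ with at least $i$ preimages. The edges above one edge of $F'$ form a matching, so $e(F)\leq\sum_ie(F'[X_i])\leq\den(F')v(F)$.
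\end{proof}

The next lemma combines the usual ball growing argument with binary search.

\begin{lemma}\label{lem:ball}
Let $F$ be a graph and $b:V(F)\to[R]$. There are $i\in[R]$ and a nonempty set $W$ with $e(W)/|W|\geq(1-2/K)e(F)/v(F)$ such that every $w\in W$ has $b(w)\geq i$ and is within distance $K^2$ in $F$ of a vertex $w'$ with $b(w')\leq i$.
\end{lemma}
\begin{proof}
We maintain a set $W$ and an interval $[p,q]$ such that $b\geq p$ on $W$ and $W$ is within distance $K^2$ of $\{b\leq q\}$. Start with $V(F)$ and $[1,R]$. Put $t=\lfloor(p+q)/2\rfloor$, and let $W_\ell$ be the part of $W$ within distance $\ell$ of $\{b\leq t\}$. For some $\ell<K^2$, at most $e(W)/K^2$ edges join $W_\ell$ to $W\setminus W_\ell$. One of these two sets therefore retains a $1-1/K^2$ fraction of the ratio $e(W)/|W|$. Continue with $W_\ell$ and $[p,t]$, or with $W\setminus W_\ell$ and $[t+1,q]$. After at most $2K$ rounds $p=q$.
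\end{proof}

\noindent\textbf{Random lifts.} We use random lifts \cite{AL} with percolation. Let $H$ be a graph in which each edge has a \emph{retention probability}, equal to 1 unless stated otherwise. A \emph{random $L$-lift} of $H$ has vertex set $V(H)\times[L]$. For each edge $uv$, choose a uniformly random perfect matching between the \emph{fibers} $\{u\}\times[L]$ and $\{v\}\times[L]$, and keep each of its edges with the retention probability of $uv$. All choices are independent. The projection to $H$ is locally injective.

By Hoeffding's comparison of sampling with and without replacement \cite{Hoe}, $Z=e(X)$ satisfies $\E e^{tZ}\leq\exp((e^t-1)\E Z)$ for all real $t$. Also, $Z'=e(X,Y)$ is a sum of two variables with this property. So, just as in a binomial random graph, for $0<\eps\leq1$ and $t>0$,
\begin{equation}\label{eq:chernoff}
\Prob(Z=0)\leq e^{-\E Z},\qquad \Prob(Z\geq t)\leq\Big(\frac{e\E Z}{t}\Big)^t,\qquad \Prob(|Z'-\E Z'|>\eps\E Z'+t)\leq4e^{-\eps t/6}.
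\end{equation}
A set $W$ of vertices of the lift is \emph{$\kappa$-thin} if $\E e(W)\leq\kappa|W|$. For example, if $H$ has maximum degree at most $\Delta$, a set with at most $M$ vertices in each fiber is $(\Delta M/L)$-thin. We call $W$ \emph{crowded} if it induces a connected graph with at least $|W|-1+|W|/K$ edges.

\begin{lemma}\label{lem:crowded}
Suppose that $H$ has maximum degree at most $\Delta$ and retention probabilities at most $\phi$. Let $\Lambda\geq\max\{1,\Delta\phi\}$ and $\kappa\leq K^{-2}$. The expected number of $\kappa$-thin crowded sets of size $v$ is at most $v(H)L\,(12\Lambda\kappa^{1/K})^v$.
\end{lemma}
\begin{proof}
Give a pair above an edge of retention probability $\phi'$ the weight $e\phi'/L$. Since $L!/(L-t)!\geq(L/e)^t$, the probability that given pairs are all edges is at most the product of their weights. A crowded set contains a spanning tree and $x=\lceil v/K\rceil$ further edges. There are at most $4^v$ rooted trees on $v$ vertices, and the embeddings of each have total weight at most $v(H)L(e\Lambda)^v$. If the vertex set is $\kappa$-thin, the choices of the further edges have total weight at most $(e\kappa v)^x/x!\leq(e^2K\kappa)^{v/K}$. Finally, $4e(e^2K)^{1/K}\leq12$.
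\end{proof}

\noindent\textbf{Three known results.} These are needed only for the upper bounds.

\begin{lemma}[Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi \cite{AEKS}]\label{lem:AEKS}
For each $r$ there is a function $f$ tending to infinity such that every $K_r$-free graph $G$ of maximum degree at most $d$ has $\alpha(G)\geq f(d)v(G)/d$.
\end{lemma}

\begin{lemma}[Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}]\label{lem:HMST}
A graph with $\db(G)\leq k$ and sufficiently large average degree $d$ has a set of at most $\lceil d\rceil$ vertices spanning $\Omega_k(d^2)$ edges.
\end{lemma}

The last one follows from the regularity lemma of Alon, Fischer and Newman \cite{AFN}, by taking a sparse pair of the partition and deleting its vertices of high degree; see \cite[Section 5]{Tomon}.

\begin{lemma}\label{lem:AFN}
Let $k,\gamma>0$ be fixed and $n$ large. If $G=(A,B;E)$ has $|A|=|B|=n$, $\db(G)\leq k$ and $|E|\leq(1-\gamma)n^2$, then it has an induced subgraph with $n_0\geq n/(\log n)^{O(1)}$ vertices in each class and maximum degree at most $n_0/(\log n)^4$.
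\end{lemma}

\section{Triangle-free graphs with small independence number}\label{sect:lower}

In this section we prove Theorem~\ref{thm:lower}. Let $m=s-1$. Take the complete $R$-ary tree of height $m$, and order its nodes by depth-first search, each node preceding its descendants. The leaves are called \emph{levels}. A level is \emph{below} a node $\nu$ if it is $\nu$ or a descendant of $\nu$. We write $\nu^-$ for the node just before $\nu$, and $h$ always denotes the height of $\nu$. Put
$$Q_0=\tfrac1{100},\qquad Q_h=e^{K^2R^h}\ \ (h\geq1),\qquad \Delta_h=Q_he^{R^h},\qquad L_h=\lceil Q_{h+1}^{K^3}\rceil,\qquad\theta=1-10^{-4}.$$
The root receives a set $V_{\rm root}$ of size $L_m$, and every other node receives $V_\nu=V_{\nu^-}\times[L_h]$. Each of these sets projects onto all earlier ones. The last one, $V$, has size $n$ with $\log n=\Theta(K^5R^s)$. Let $\alpha_\nu=\theta^\ell$, where $\ell$ is the number of levels before $\nu$, and put
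$$n_\nu=\alpha_\nu|V_\nu|,\qquad q_\nu=Q_{h+1}.$$
We write $q$ for $q_\nu$ when $\nu$ is clear. Note that $n_\nu\geq q^{10}$ and $R^{O(1)}=q^{o(1)}$.

For each level $j$ and node $\nu\leq j$ we define a graph $\Gamma_{j,\nu}$ on $V_\nu$. At the root, each pair of vertices independently receives at most one level, each level with probability $Q_m/L_m$. We delete an edge from every triangle of the resulting graph, and let $\Gamma_{j,{\rm root}}$ consist of the remaining edges of level $j$. If $\nu$ has parent $\mu$, then $\Gamma_{j,\nu}$ is a random $L_h$-lift of $\Gamma_{j,\nu^-}$. The retention probability is
$$\phi_\nu=\frac{Q_h\alpha_\mu}{Q_{h+1}\alpha_\nu}$$
if $j$ is below $\nu$, and 1 otherwise. Both $Q_h$ and $\alpha_\mu/\alpha_\nu$ are at most $e^{R^{h+1}}$, so
\begin{equation}\label{eq:phi}
\phi_\nu\leq q^{-1+2/K^2}\qquad\text{and}\qquad\Delta_{h+1}\phi_\nu\leq q^{3/K^2}.
\end{equation}
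Let $\Gamma_\nu$ be the union of the $\Gamma_{j,\nu}$ over the levels $j$ below $\nu$.

Two vertices of $V$ are adjacent in $G$ if their projections to $V_j$ are adjacent in $\Gamma_j$ for some level $j$. Projection to the root is a homomorphism. Hence $G$ is triangle-free and each edge has a unique level.

We expose the nodes in order. The assertions about a node $\nu$ in Lemmas~\ref{lem:expect}--\ref{lem:small} hold with probability $1-o(1)$, provided they hold for all earlier nodes. At each step we fix an outcome for which they hold. Expectations refer to the current step.

\begin{lemma}\label{lem:expect}
If $\nu$ is not the root, then for all $X,Y\subset V_\nu$ the graph $\Gamma_\nu$ satisfies
$$\frac{R^hQ_h}{2n_\nu}|X||Y|-q^{-0.9}(|X|+|Y|)\leq\E e(X,Y)\leq\frac{2R^hQ_h}{n_\nu}|X||Y|+q^{-0.9}(|X|+|Y|).$$
\end{lemma}
\begin{proof}
Fix a level $j$. Let $p=Q_m/L_m$ at the root, and multiply $p$ by $\phi/L$ at each $L$-lift with retention probability $\phi$. Thus $p=Q_h/n_\nu$ at every node $\nu$ that has $j$ below it. Put $\eps=R^{-s}$. We ensure that at the $t$-th node, for all $X,Y$, the graph $\Gamma_{j,\nu}$ satisfies
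\begin{equation}\label{eq:jumbled}
(1-\eps)^tp|X||Y|-b_t(|X|+|Y|)\leq e(X,Y)\leq(1+\eps)^tp|X||Y|+b_t(|X|+|Y|),
\end{equation}
where $b_0=0$ and $b_{t+1}=(1+\eps)b_t+O(R^s\log n)$. There are at most $2R^{s-1}$ nodes, so $(1\pm\eps)^t\in[1/2,2]$ and $b_t=R^{O(1)}$.

At the root this follows from \eqref{eq:chernoff} and a union bound. The deleted edges form a matching with high probability, since the expected number of intersecting pairs of triangles is $O((R^mQ_m)^6/L_m)$.

Now consider a lift. Let $f(u)$ and $g(u)$ be the fractions of the fiber of $u$ that lie in $X$ and $Y$. Then $\E e(X,Y)=\phi L\sum f(u)g(u')$, summed over adjacent ordered pairs. Apply \eqref{eq:jumbled} to two independent random sets with marginals $f$ and $g$. We find that $\E e(X,Y)$ satisfies \eqref{eq:jumbled} with the new $p$ and with $\phi b_t$ in place of $b_t$. At most $(2n)^v$ pairs have $|X|+|Y|=v$, so \eqref{eq:chernoff} gives \eqref{eq:jumbled} for $t+1$. Summing the bounds on the expectation over the $R^h$ levels below $\nu$, and using \eqref{eq:phi}, proves the lemma.
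\end{proof}

A subset of $V_\nu$, or of a later set, is \emph{$\nu$-admissible} if for every level $j<\nu$ its projection to $V_j$ is independent in $\Gamma_j$. A \emph{container} of $\nu$ is a subset of $V_\nu$ of size at most $n_\nu$ which is a union of fibers over $V_{\nu^-}$. The only container of the root is $V_{\rm root}$. A node has at most $(n+1)^{n_\nu/L_h}\leq e^{n_\nu/q}$ containers.

\begin{lemma}\label{lem:container}
The projection to $V_\nu$ of a $\nu$-admissible set lies in a container. Moreover, $\alpha(G)\leq\theta^{R^m}n$.
\end{lemma}
\begin{proof}
Both statements follow by induction along the nodes, once we show that for a level $j$, no subset $W$ of a container $I$ with $|W|>\theta n_j$ is independent in $\Gamma_j$. As $|I\setminus W|\leq10^{-4}n_j$, there are at most $e^{0.0011n_j}$ pairs $(I,W)$. Lemma~\ref{lem:expect} gives $\E e(W)\geq0.002n_j$, so \eqref{eq:chernoff} and a union bound finish the proof.
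\end{proof}

\begin{lemma}\label{lem:H}
Let $I$ be a container of a node $\nu$ with $h\geq1$. Then $\Gamma_\nu[I]$ has a subgraph $H(I)$ of maximum degree at most $\Delta_h$ that contains all but at most $q^{-0.8}n_\nu$ of its edges.
\end{lemma}
\begin{proof}
At the root, the whole graph has maximum degree at most $2R^mQ_m$. Otherwise, by Lemma~\ref{lem:expect}, \eqref{eq:chernoff} and a union bound, all containers $I$ and sets $X$ satisfy
$$e(X,I)\leq2\E e(X,I)+20(|X|\log n+n_\nu/q)\leq\tfrac12\Delta_h|X|+3q^{-0.9}n_\nu.$$
Let $X$ be the set of vertices of degree more than $\Delta_h$ in $\Gamma_\nu[I]$. Then $e(X,I)\leq6q^{-0.9}n_\nu$, and we delete the edges meeting $X$.
\end{proof}

Put $\eta_h=3(m+1-h)/K$. Our next goal is the following property.
\begin{itemize}
\item[$(S_\nu)$] Every $\nu$-admissible $W\subset V_\nu$ with $|W|\leq q^{-1/2}n_\nu$ has $\den(\Gamma_\nu[W])\leq1+\eta_h$.
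\end{itemize}
This property allows us to ignore the edges outside $H(I)$, even in a graph that covers them many times.

\begin{lemma}\label{lem:cut}
Suppose that $h\geq1$ and $(S_\nu)$ holds. Let $F\to\Gamma_\nu$ be a locally injective homomorphism whose image is $\nu$-admissible and lies in a container $I$. Let $F_0$ consist of the edges of $F$ mapped into $H(I)$. Then
$$\den(F)\leq(1+1/K)\max\{1+\eta_h,\den(F_0)\}+1/K.$$
\end{lemma}
\begin{proof}
It suffices to bound $e(F)/v$, where $v=v(F)$. Let $t=\lceil q^{-0.6}n_\nu\rceil$. Let $X_0$ consist of the $t$ vertices of the image that have the most preimages, or of the whole image if it is smaller. Obtain $X_{i+1}$ from $X_i$ by adding its $H(I)$-neighbors in the image. Then $|X_K|\leq t(\Delta_h+1)^K\leq q^{-1/2}n_\nu$. Choose $i<K$ such that at most $v/K$ vertices of $F$ lie above $X_{i+1}\setminus X_i$.

Let $F_1$ be the subgraph of $F$ induced above $X_{i+1}$, and let $F_2$ be $F_0$ with the vertices above $X_i$ deleted. Then $v(F_1)+v(F_2)\leq(1+1/K)v$, and $\den(F_1)\leq1+\eta_h$ by $(S_\nu)$ and Lemma~\ref{lem:local}. An edge in neither graph lies above an edge outside $H(I)$ that has an end outside $X_0$. Each such edge has at most $v/t$ preimages, for a total of at most $q^{-0.8}n_\nu v/t\leq v/K$.
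\end{proof}

Let $\nu$ have parent $\mu$, and let $I$ be a container of $\mu$. Consider the graphs $\Gamma_{j,\nu^-}$ for the levels $j\geq\nu$ below $\mu$, and let $H^-_\nu(I)$ consist of those of their edges that project into $H(I)$. Its maximum degree is at most $\Delta_{h+1}$. Let $H_\nu(I)$ be its lift on $V_\nu$.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item Every node satisfies $(S_\nu)$. If $\nu$ is a level, the restriction on $|W|$ can be dropped.
\item Let $\mu,\nu,I$ be as above. If $W\subset V_\nu$ is $\mu$-admissible and has at most $\Delta_{h+1}^{K^2+1}$ vertices in each fiber over $V_{\nu^-}$, then $\den(H_\nu(I)[W])\leq1+\eta_{h+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
At the root, put $d=R^mQ_m$. For $v\leq q^{-1/2}L_m$, the expected number of $v$-sets spanning at least $(1+1/K)v$ edges is at most
$$(eL_m/v)^v(edv/L_m)^{(1+1/K)v}\leq(e^3d^2q^{-1/(2K)})^v.$$
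The sum over $v$ is $o(1)$, which gives $(S_{\rm root})$.

Let $\nu$ have parent $\mu$, and put $v_0=q_\mu^{-1/2}n_\mu$. By $(S_\mu)$ and Lemma~\ref{lem:local}, a connected subgraph of $H_\nu(I)$ on a $\mu$-admissible set, with more than $1+\eta_{h+1}$ edges per vertex, has more than $v_0$ vertices. Its vertex set is crowded. We exclude two kinds of such subgraphs by Lemma~\ref{lem:crowded}.
\begin{enumerate}
\item[(a)] Subgraphs of $H_\nu(I)\cap\Gamma_\nu$ with at most $q^{-1/2}n_\nu$ vertices. By Lemma~\ref{lem:expect} and \eqref{eq:phi}, we may take $\kappa=q^{-1/3}$ and $\Lambda=q^{3/K^2}$.
\item[(b)] Subgraphs with at most $\Delta_{h+1}^{K^2+1}$ vertices in each fiber. We may take $\Lambda=q^2\geq\Delta_{h+1}$ and $\kappa=\Delta_{h+1}^{K^2+2}/L_h\leq q^{-3K}$.
\end{enumerate}
In both cases $12\Lambda\kappa^{1/K}\leq e^{-2}$. So for a given $I$ such a subgraph exists with probability at most $2n\sum_{v>v_0}e^{-2v}\leq e^{-v_0}$, while $\mu$ has at most $e^{v_0/2}$ containers. Now (b) gives item 2. To get $(S_\nu)$, apply Lemma~\ref{lem:cut} at $\mu$ to $F=\Gamma_\nu[W]$ and use (a).

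Finally, let $\nu$ be a level, and let $W$ be a subset of a container $I$ of $\nu$ with $|W|=v=\beta n_\nu$, where $\beta>q^{-1/2}$. There are at most $(e^2/\beta)^v$ such pairs $(I,W)$. Lemma~\ref{lem:expect} gives $\E e(W)\leq\beta v/50$, so $\Prob(e(W)\geq v)\leq(e\beta/50)^v$. Since $e^3/50<1/2$, with high probability all these sets span fewer than $v$ edges.
\end{proof}

The rest of the argument is deterministic.

\begin{lemma}\label{lem:db}
We have $\db(G)\leq2s+2+O(1/K)$.
\end{lemma}
\begin{proof}
Let $G[W]$ be $C_4$-free. A vertex of $W$ is \emph{alone at $\nu$} if no other vertex of $W$ has the same projection to $V_\nu$. It is then alone at all later nodes. An edge of level $j$ is \emph{pure} if both ends are alone at $j$. We make three observations.

First, a vertex $w$ has at most one edge at whose level it is not alone. If it had two, a vertex with the same projection as $w$ at the later of the two levels would complete a $C_4$. So there are at most $|W|$ impure edges.

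Second, the vertices that are not alone at $\nu^-$ form a $\nu$-admissible set, since an edge of a level before $\nu$ between two of them would lie in a $C_4$.

Third, projection to $V_\nu$ is locally injective on the pure edges of levels $j\geq\nu$. Indeed, if $wu$ and $wu'$ have the same projection, then they have the same level $j$. They also have the same projection to $V_j$, because lifts are locally injective. As $u$ is alone at $j$, we get $u=u'$.

Let $F_\nu$ be the graph of pure edges with levels below $\nu$. We show by induction on $h$ that
\begin{equation}\label{eq:pure}
\den(F_\nu[W'])\leq h+1+O(1/K)\quad\text{for every $\nu$-admissible }W'\subset W.
\end{equation}
At the root this gives $e(G[W])\leq(m+2+O(1/K))|W|$, as required. For $h=0$ it follows from item 1 of Lemma~\ref{lem:small}.

Let $h\geq1$, and let $I$ be a container of $\nu$ containing the projection of $W'$. By Lemma~\ref{lem:cut}, it suffices to bound $e(F)/v(F)$ for a subgraph $F\subset F_\nu[W']$ that has no isolated vertices and projects into $H(I)$. Let $\nu_1,\dots,\nu_R$ be the children of $\nu$, and let $b(w)$ be the least $i$ such that $w$ is alone at the last level below $\nu_i$. Both ends of a pure edge with level below $\nu_i$ have $b\leq i$. Apply Lemma~\ref{lem:ball} to obtain an index $i$ and a set $W''$.

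The levels of the edges of $F[W'']$ are below $\nu_i,\dots,\nu_R$. The set $W''$ is $\nu_i$-admissible, by assumption if $i=1$ and by the second observation otherwise. By induction, at most $(h+O(1/K))|W''|$ of the edges have levels below $\nu_i$.

The other edges exist only if $i<R$. Put $\lambda=\nu_{i+1}$. For $w\in W''$, take a shortest path in $F$ from $w$ to $\{b\leq i\}$. All its edges have levels after $\lambda^-$, so it projects to a walk of length at most $K^2$ in $H^-_\lambda(I)$. This walk determines the last vertex of the path, which is alone at $\lambda^-$. By the third observation it then determines the whole path. Hence at most $\Delta_h^{K^2+1}$ vertices of $W''$ lie above any one vertex of $V_{\lambda^-}$. By item 2 of Lemma~\ref{lem:small} and Lemma~\ref{lem:local}, there are at most $(1+\eta_h)|W''|$ of the other edges. This proves \eqref{eq:pure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
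For every large $R$ we have found a triangle-free graph with $\db(G)\leq k$, independence ratio at most $\theta^{R^{s-1}}$, and $\exp(\Theta(R^s\log^5R))$ vertices. Given $n$, take the largest $R$ for which this graph has at most $\sqrt n$ vertices. Use disjoint copies of it, together with fewer than $\sqrt n$ isolated vertices.
\end{proof}

\section{Bipartite graphs with small anticomplete pairs}\label{sect:biplower}

In this section we prove Theorem~\ref{thm:biplower}. Again $m=s-1$, but the other parameters are new. Put $t_h=2^{10R^{h+1}}$ and $c_0=t_0$, and for $h\geq1$ let
$$\Delta_h=2c_{h-1},\qquad L_h=\Delta_h^{K^4},\qquad c_h=t_hL_h^R.$$
Thus $\log c_h=\Theta(K^{4h}R^{h+1})$.

\begin{definition}
Let $A$ and $B$ be disjoint sets of equal size, whose elements are called \emph{points}. Each is partitioned into \emph{twin classes} of size $t_h$. A \emph{skeleton of type $h$} on $(A,B)$ is a graph of the following form.
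\begin{itemize}
\item If $h=0$, it is a disjoint union of stars covering the points. The leaves of each star are one twin class of $A$ and one of $B$.
\item If $h\geq1$, then $A$ is covered by disjoint stars, each having $L_h^R$ twin classes as its leaves. Their centers form a new set $A_0$. The same holds for $B$, with centers $B_0$. On $(A_0,B_0)$ there is a \emph{bundle of type $h$}, that is, a union of $R$ skeletons of type $h-1$ that have only their points in common.
\end{itemize}
\end{definition}

A bundle of type $h$ has maximum degree at most $\Delta_h$, and at least half of its vertices are points. A lift of a bundle is again a bundle, because stars lift to stars and carry their twin classes with them.

A \emph{realization} of a skeleton of type $h$ is a random bipartite graph $G$ on $(A,B)$. Each of its edges has a \emph{route}, which is a path of length $2h+2$ in the skeleton between its ends. For $h=0$, join $a\in A$ to $b\in B$ if they lie in the same star. For $h\geq1$, let $\Gamma^0$ be the bundle of the skeleton, and let $\Gamma^i$ be a random $L_h$-lift of $\Gamma^{i-1}$ for $i\in[R]$. Write $V_i$ for the point set of $\Gamma^i$. Identify the $L_h^R$ points of $V_R$ above each $v\in V_0$ with the twin classes adjacent to $v$. This gives projections $\pi_i:A\cup B\to V_i$. Let $G_i$ be a realization of the $i$-th skeleton of $\Gamma^i$. Join $a$ and $b$ in $G$ if $\pi_i(a)\pi_i(b)\in E(G_i)$ for some $i$, and call the least such $i$ the \emph{level} of $ab$. For $j\leq i$, the \emph{$j$-route} of $ab$ is the projection to $\Gamma^j$ of the route of $\pi_i(a)\pi_i(b)$. The route of $ab$ is its $0$-route, extended to $a$ and $b$. Points in the same twin class have the same neighbors in $G$.

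Let $|A|=|B|=n=(c_0\cdots c_m)^\ell$ for a large constant $\ell$. We build an initial skeleton of type $m$ recursively. Each bundle consists of $R$ copies of one skeleton, whose two point sets are permuted by independent uniformly random permutations. We then take a realization of this skeleton. We write $\mu(X)$ for the density of a set of points in its side.

\begin{lemma}\label{lem:mixing}
With probability $1-o(1)$, every anticomplete pair of the realization has $\mu(X)\mu(Y)\leq2^{-R^m-1}$.
\end{lemma}
\begin{proof}
Call a bundle \emph{$\eps$-mixing} if $\mu(\bigcap X_i)\leq\prod\mu(X_i)+\eps$ whenever $X_1,\dots,X_R$ lie in the same side and $X_i$ is a union of twin classes of the $i$-th skeleton. Consider a step that creates a bundle of type $h$ with $N$ points on each side, and put $t=t_{h-1}$. There are at most $2^{1+RN/t}$ choices of $X_1,\dots,X_R$, each specified by naming twin classes.

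If the step permutes the points, then $\E\mu(\bigcap X_i)=\prod\mu(X_i)$. If it lifts an $\eps$-mixing bundle, let $f_i(v)$ be the fraction of the lifts of the $i$-th twin class of $v$ that lie in $X_i$. Then $\E\mu(\bigcap X_i)$ is the average of $\prod f_i(v)$ over the points $v$ of that side. This is at most $\prod\mu(X_i)+\eps$, as we see by selecting twin classes independently with probabilities $f_i$.

In both cases $|\bigcap X_i|$ depends on independent permutations of total length $RN$, and changes by at most 2 under a transposition. By Azuma's inequality, it exceeds its mean by $t^{-1/3}N$ with probability at most $\exp(-t^{-2/3}N/(8R))$. So the step adds at most $t^{-1/3}$ to $\eps$, except with probability $e^{-N/t}$. There are $R^{O(1)}$ steps, and each bundle results from at most $mR+1$ of them. Thus, with high probability, all bundles of type $h$ that occur are $t_{h-1}^{-1/4}$-mixing.

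We now show by induction that $\mu(X)\mu(Y)\leq2^{-R^h-1}$ in each realization of type $h$. This is clear for $h=0$. For $h\geq1$, enlarge $\pi_i(X)$ and $\pi_i(Y)$ to unions of twin classes $X_i$ and $Y_i$. These are anticomplete in $G_i$. Pulling them back to $\Gamma^R$ and using that it is mixing, we get
$$\mu(X)\mu(Y)\leq\prod_i\mu(X_i)\mu(Y_i)+3t_{h-1}^{-1/4}\leq2^{-R^h-R}+3\cdot2^{-2R^h}\leq2^{-R^h-1}.\qedhere$$
\end{proof}

Let $G$ be a realization of type $h\geq1$, and let $G[W]$ be $C_4$-free. As before, $w\in W$ is \emph{alone at $i$} if no other vertex of $W$ has the same image under $\pi_i$, and an edge is \emph{pure} if both ends are alone at its level. Direct each impure edge away from an end that is not alone at its level. Since there is no $C_4$, the other end is alone at that level, and all out-degrees are at most 1. The head of an edge becomes alone earlier than its tail, so \emph{the impure edges form a forest}. Also, the images of the vertices that are alone at $i$ induce a $C_4$-free subgraph of $G_i$.

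\begin{lemma}\label{lem:forest}
Let $G$ be a realization of type $h$, and let $G[W]$ be $C_4$-free.
\begin{enumerate}
\item The edges of $G[W]$ whose routes lie in a given forest form a union of $h+1$ forests.
\item If $h\geq1$, the pure edges of level at least $j$ whose $j$-routes lie in a given forest $\Phi\subset\Gamma^j$ form a union of $h$ forests.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h=0$, the graph $G[W]$ is a forest of stars. For $h\geq1$, item 1 follows from item 2 with $j=0$, by adding the impure edges.

To prove item 2, note that the preimage of $\Phi$ in $\Gamma^i$ is a forest for each $i\geq j$. By item 1 for $G_i$, the edges of level $i$ under consideration split into forests $F_{i,1},\dots,F_{i,h}$. Suppose that $\bigcup_iF_{i,t}$ has a cycle. Split it into maximal paths of a single level; there are at least two. A path of level $i$ joins two vertices with distinct images in $V_i$. These images are connected in the $i$-th skeleton of $\Gamma^i$ by a path lying above $\Phi$, which projects to a nontrivial nonbacktracking walk in $\Phi$. Consecutive walks use different skeletons. Together they form a closed nonbacktracking walk in a forest, which is impossible.
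\end{proof}

We define \emph{bad} points recursively. There are none in type 0. In type $h\geq1$, a point $v$ is bad if, for some $i\in[R]$, either $\pi_i(v)$ is bad in $G_i$, or $\pi_i(v)$ is within distance $2h$ of a crowded set of $\Gamma^i$ that has at most $\Delta_h^{K^3}$ vertices in each fiber over $\Gamma^{i-1}$. Apply Lemma~\ref{lem:crowded} with $\Lambda=\Delta_h$ and $\kappa=\Delta_h^{K^3+1-K^4}$, so that $12\Lambda\kappa^{1/K}\leq\Delta_h^{-K^2}$. For each $i$, the expected fraction of points of the second kind is at most $\Delta_h^{-K}$. So the expected fraction of bad points in the final graph is at most $R^{O(1)}\Delta_1^{-K}=o(1)$.

\begin{lemma}\label{lem:bipdb}
If $G$ is a realization of type $h$, $G[W]$ is $C_4$-free and $W$ has no bad point, then $\den(G[W])\leq\binom{h+2}2+O(1/K)$.
\end{lemma}
\begin{proof}
We use induction, the case $h=0$ being clear. Let $F$ be a graph of pure edges with no isolated vertices, and let $b(w)$ be the least $i\in[R]$ at which $w$ is alone. Apply Lemma~\ref{lem:ball} to obtain $i$ and $W'$. All edges of $F[W']$ have level at least $i$. By induction, at most $(\binom{h+1}2+O(1/K))|W'|$ have level $i$. It remains to show that the number $e'$ of the others is at most $(h+O(1/K))|W'|$, since $1+\binom{h+1}2+h=\binom{h+2}2$.

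For $w\in W'$, take a shortest path in $F$ from $w$ to $\{b\leq i\}$. Its edges have levels greater than $i$, and their $i$-routes form a walk of length at most $2hK^2$ in $\Gamma^i$. This walk determines the last vertex of the path, which is alone at $i$. It then determines $w$, because routes lift uniquely and the edges are pure. So at most $\Delta_h^{2hK^2+1}$ vertices of $W'$ lie above any point of $V_i$.

Let $\Sigma\subset\Gamma^{i+1}$ be the union of the $(i+1)$-routes of the $e'$ edges. Every vertex of $\Sigma$ is within distance $2h$ of $\pi_{i+1}(W')$. Hence $\Sigma$ has at most $\Delta_h^{2hK^2+2h+2}\leq\Delta_h^{K^3}$ vertices in each fiber. Since $W$ has no bad point, no subset of $V(\Sigma)$ is crowded. So a connected subgraph of $\Sigma$ with $v$ vertices has at most $(1+2/K)(v-1)$ edges, and every set of edges of $\Sigma$ contains a forest with at least a $1-2/K$ fraction of them.

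Weight each edge of $\Sigma$ by the number of the $e'$ routes that use it. The total weight is $2he'$. The forest chosen greedily in order of decreasing weight carries at least a $1-2/K$ fraction of it. This forest therefore contains at least $(1-4h/K)e'$ of the routes. By Lemma~\ref{lem:forest}, $(1-4h/K)e'\leq h|W'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biplower}]
Fix an outcome that satisfies Lemma~\ref{lem:mixing} and has at most $n/2$ bad points, and keep $n/2$ good points on each side. By Lemma~\ref{lem:bipdb}, the resulting graph has $\db\leq s(s+1)+O(1/K)$. Its anticomplete pairs satisfy $|X||Y|\leq2^{1-R^{s-1}}(n/2)^2$, while $\log n=\Theta(K^{4s-4}R^s)$. Counting routes shows that its maximum degree is at most $(2c_m)^{2s}$, which is at most $(n/2)^c$ if $\ell$ is large.
\end{proof}

\section{Frames}\label{sect:frames}

This section contains the part that is common to both upper bounds. From now on, $n$ is large and
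$$\sigma=s+3,\qquad\psi=\psi_s(n),\qquad T=(\log n/\log\log n)^{1/s}.$$
Note that $(\log n)/T=\psi$ and $T^{s-1}\log T\leq\psi$. We also use a large constant integer $C$ and a real parameter $m\geq(\log n)^2$.

\begin{definition}
Disjoint vertex sets $X$ and $Y$, with $|Y|\leq n$, form a \emph{frame} of rank $j\leq\sigma$, weight $w\geq1$ and constant $a\geq1$ if the following hold.
\begin{enumerate}
\item $X$ is independent, and every vertex of $Y$ has exactly $j$ neighbors in $X$.
\item $|Y|\geq mw/a$. Every vertex of $Y$ has at most $aw$ neighbors in $Y$, and every vertex of $X$ has at most $a\sqrt m\,w$ neighbors in $Y$.
\item Any two vertices of $X$ have at most $aw/C$ common neighbors in $Y$.
\end{enumerate}
A \emph{spread star} at $x$ is a set $N_x\subset N(x)\cap Y$ such that every $z\in X$ has at most $2\sigma|N_x|/C$ neighbors in $N_x$, and has none if $z$ is adjacent to $x$.
\end{definition}

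The constant $a$ will never depend on $C$. With this in mind, a frame of high rank contains the subgraph we are looking for.

\begin{lemma}\label{lem:finish}
Let $(X,Y)$ be a frame of rank at least 2 in which $Y$ induces a $K_r$-free graph. Then $Y$ contains an independent set of size at least $g(C)m$, no two vertices of which have two common neighbors in $X$. Here $g$ depends only on $a,r,s$ and tends to infinity.
\end{lemma}
\begin{proof}
Say that two vertices of $Y$ conflict if they have two common neighbors in $X$. Each vertex conflicts with at most $\sigma^2aw/C$ vertices, including itself. Sample $Y$ with probability $C/(4\sigma^2aw)$. Keep a sampled vertex if it conflicts with no other sampled vertex and has at most $C$ sampled neighbors. By Markov's inequality, it is kept with probability at least $1/2$. So for some outcome we keep at least $Cm/(8\sigma^2a^2)$ vertices. Now apply Lemma~\ref{lem:AEKS}.
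\end{proof}

\begin{lemma}\label{lem:sample}
Let $(X,Y)$ be a frame of rank $j<\sigma$, weight $w$ and constant $a$. Let $P$ be disjoint from $X$. Suppose that every $x\in P$ has at most $j$ neighbors in $X$ and a spread star $N_x$ of size $w'\geq1$. Let $p\in(0,1)$ and a constant $b$ be such that
\begin{enumerate}
\item[(i)] $m/b\leq p|P|\leq m/2$;
\item[(ii)] every vertex of $P\cup Y$ has at most $1/(16p)$ neighbors in $P$;
\item[(iii)] every vertex of $Y$ lies in at most $bw'/(pw)$ of the stars.
\end{enumerate}
Then there is a frame $(X',Y')$ of rank $j+1$ and weight $w'$, whose constant depends only on $a,b,s$. Here $Y'\subset Y$, and $X'$ consists of the neighbors of $Y'$ in $X$ and at most $m$ vertices $x\in P$, each satisfying $N(x)\cap Y'\subset N_x$.
\end{lemma}
\begin{proof}
Sample $P^*\subset P$ with probability $p$ and $X^*\subset X$ with probability $1/2$. For $y\in Y$, let $\mathcal Z_y$ consist of the sets $N(y)\cap Y$, $N(z)\cap Y$ and $N(z)\cap N(z')\cap Y$, where $z\neq z'$ are neighbors of $y$ in $X$. There are at most $\sigma^2$ of them. Call a pair $(x,y)$ with $y\in N_x$ \emph{good} if
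\begin{itemize}
\item $x\in P^*$, and no other vertex of $P^*$ is adjacent to $x$ or $y$;
\item $X^*$ contains all neighbors of $y$ in $X$ and no neighbor of $x$;
\item each $Z\in\mathcal Z_y$ has at most $4\sigma^2b|Z|w'/w$ vertices in the stars of $P^*\setminus\{x\}$.
\end{itemize}
Given $x\in P^*$, the first condition fails with probability at most $1/8$. The third fails with probability at most $1/4$, by (iii) and Markov's inequality. The second is independent of the others and holds with probability at least $4^{-j}$, because $x$ and $y$ have no common neighbor in $X$. So a pair is good with probability at least $4^{-\sigma}p$.

Let $Y'$ be the set of vertices $y$ in good pairs. Each lies in only one, so $\E|Y'|\geq4^{-\sigma}mw'/b$. Since $\Prob(|P^*|>m)\leq e^{-m/6}\leq n^{-2}$, some outcome has $|P^*|\leq m$ and $|Y'|\geq4^{-\sigma}mw'/(2b)$. Let $X'$ be the set of neighbors of $Y'$ in $X\cup P^*$.

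The first two conditions give property 1 of a frame, and give $N(x)\cap Y'\subset N_x$ for $x\in X'\cap P$. If $(x,y)$ is good and $Z\in\mathcal Z_y$, then
$$|Z\cap Y'|\leq|Z\cap N_x|+4\sigma^2b|Z|w'/w.$$
Here $|Z\cap N_x|\leq w'$, and $|Z\cap N_x|\leq2\sigma w'/C$ if $Z$ is a common neighborhood. This gives the degree and codegree bounds that do not involve $P$. Those that do follow because the stars are spread and no vertex of $Y'$ has two neighbors in $P^*$.
\end{proof}

We find the stars by the following dichotomy.

\begin{lemma}\label{lem:greedy}
Let $(X,Y)$ be a frame, $Z\subset Y$, and $c$ a positive integer. Either $Z$ contains $Cc$ vertices of which at most $c$ are adjacent to any one vertex of $X$, or there is a set $J\subset X$ of at most $\sigma C$ vertices, each with a neighbor in $Z$, such that fewer than $Cc$ vertices of $Z$ have no neighbor in $J$.
\end{lemma}
\begin{proof}
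Take a maximal $N\subset Z$ in which every vertex of $X$ has at most $c$ neighbors. If $|N|<Cc$, let $J$ consist of the vertices of $X$ with exactly $c$ neighbors in $N$.
\end{proof}

\section{Coloring degree-bounded graphs}\label{sect:color}

We prove Theorem~\ref{thm:color} by induction on $r$, the case $r=2$ being trivial. Let $r\geq3$. It suffices to find an independent set of size $ne^{-O(\psi)}$, since repeatedly removing such sets costs a further factor $O(\log n)=e^{O(\psi)}$. By passing to $n^9$ disjoint copies of $G$, we may assume that the maximum degree is at most $n^{1/10}$. By induction, every $K_{r-1}$-free induced subgraph can be colored with $\chi_0=e^{O(\psi)}$ colors.

A \emph{$q$-cover} of a vertex set $Z$ is a family of subsets of $Z$, each of clique number at most $q$, such that every vertex lies in at most $\sigma$ of them. An edge is \emph{covered} if some member contains both its ends. Let $D_q(Z)-1$ be the least possible maximum degree of the graph of uncovered edges of $G[Z]$. Then $D_q(Z)$ is increasing in $Z$ and decreasing in $q$. Also $D_1(Z)=\Delta(G[Z])+1$ and $D_{r-1}(Z)=1$.

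Let $q\leq r-2$. In each member of an optimal $q$-cover, choose a random color class of a $\chi_0$-coloring. Keep the vertices that are chosen in every member containing them. No covered edge survives, so $\alpha(G)\geq|Z|/(\chi_0^\sigma D_q(Z))$. Therefore:
\begin{equation}\label{eq:done}
\text{we are done if we meet $Z$ and $q\leq r-2$ with }|Z|\geq ne^{-O(\psi)}\text{ and }D_q(Z)\leq e^{O(\psi)}.
\end{equation}
We assume that this never happens, and derive a contradiction to $\db(G)\leq k$. The first step gives every vertex a neighbor in a set of negligible size. Put $\Lambda=T^5e^{r\psi}$.

\begin{lemma}\label{lem:coarse}
There are disjoint sets $S$ and $U_0$ with $|U_0|\geq ne^{-O(\psi)}$ and $|S|D_1(U_0)\leq|U_0|/\Lambda$ such that every vertex of $U_0$ has exactly one neighbor in $S$. The set $S$ is independent, and so is $N(z)\cap U_0$ for every $z\in S$.
\end{lemma}
\begin{proof}
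As long as fewer than $n/(4\log n)$ vertices have at least half of the current maximum degree, delete these vertices. This takes at most $\log n$ rounds. We are left with a graph on at least $3n/4$ vertices, with some maximum degree $d$ and at least $nd/(16\log n)$ edges. We work in this graph. Let $\eps=1/(\Lambda\chi_0\log^2n)$. By \eqref{eq:done}, $d\geq1/\eps$.

Sample the vertices with probability $p=\eps/d$. For every $z$, choose a random class of a $\chi_0$-coloring of $N(z)$. Call an ordered edge $(z,y)$ good if $z$ is sampled, $y$ is in the class chosen for $z$, no other sampled vertex is adjacent to $z$ or $y$, and at most $4\eps d$ neighbors of $y$ have a sampled neighbor other than $z$. This has probability at least $p/(2\chi_0)$. Let $S$ and $U_0$ be the sets of first and second vertices of good edges. Then $\E|U_0|\geq\eps n/(16\chi_0\log n)$. More than $2pn$ vertices are sampled with probability at most $n^{-2}$. So some outcome has $|S|\leq2pn$ and $|U_0|\geq\eps n/(32\chi_0\log n)$. Finally $D_1(U_0)\leq5\eps d$, so $|S|D_1(U_0)\leq10\eps^2n\leq|U_0|/\Lambda$.
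\end{proof}

Choose a nonempty $U\subset U_0$ that maximizes $|U|^T/\prod_{q=1}^{r-2}D_q(U)$. Put $u=|U|$ and $D=D_1(U)$. Then $u\geq|U_0|e^{-r\psi}$, so
\begin{equation}\label{eq:S}
u\geq ne^{-O(\psi)}\qquad\text{and}\qquad|S|\leq u/(T^5D).
\end{equation}
By \eqref{eq:done}, $D\geq T^{10}$. Since each $D_q$ is increasing, the choice of $U$ gives
\begin{equation}\label{eq:robust}
D_q(Z)\geq(|Z|/u)^TD_q(U)\qquad\text{for all $Z\subset U$ and }q\leq r-2.
\end{equation}
For an integer $2\leq t<D$, let $q(t)$ be the largest $q$ with $D_q(U)>t/2$. Then $1\leq q(t)\leq r-2$.

\begin{lemma}\label{lem:refine}
If $x\in U$, every set of $t$ neighbors of $x$ in $U$ has a subset of size $\lceil t/(2\sigma)\rceil$ and clique number at most $q(t)$.
\end{lemma}
\begin{proof}
An optimal $(q(t)+1)$-cover of $U$ covers at least half of the $t$ edges. So one of its members contains $x$ and at least $t/(2\sigma)$ of these neighbors.
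\end{proof}

The next lemma is the main step. Put $t=\lceil D/T^3\rceil$.

\begin{lemma}\label{lem:run}
For each $\eps\in(0,1)$ there is $c_\eps>0$ with the following property. Let $P_1,\dots,P_M\subset U$ be disjoint sets of size $t$, where $M\geq u/(T^5D)$. Suppose that each $P_i$ lies in the neighborhood of a vertex of $U$, and that each vertex of $P_i$ has at most $t$ neighbors in the other sets together. Then there are $I\subset[M]$, vertices $y_i\in P_i$ for $i\in I$, and $X_0\subset\bigcup_{i\notin I}P_i$ such that
\begin{itemize}
\item $|I|\geq c_\eps M$ and $|X_0|\leq\eps|I|$;
\item if $S'$ is the set of neighbors of the $y_i$ in $S$, then $X_0\cup S'$ and $\{y_i:i\in I\}$ are the classes of an induced $C_4$-free bipartite graph in which every $y_i$ has degree $s+1$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:refine}, shrink each $P_i$ to size $t'=\lceil t/(2\sigma)\rceil$ and clique number at most $q(t)$. For each $i$, add two auxiliary vertices joined to $P_i$ and to nothing else. Put $m=M/C\geq\sqrt n$. Let $X$ consist of $S$ and the auxiliary vertices, and let $Y=\bigcup P_i$. This is a frame of rank 3, weight $w=Ct'$ and constant $2\sigma+1$, with $mw\geq u/T^{O(1)}$. For $q=q(t)$ it also satisfies
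\begin{equation}\label{eq:inv}
q\leq r-2,\qquad D_q(U)\geq w/C,\qquad\omega(G[N(z)\cap Y])\leq q\text{ for all }z\in X.
\end{equation}
We raise the rank $s$ times, preserving \eqref{eq:inv} for some $q$.

Let $(X,Y)$ be the current frame, with weight $w$ and constant $a$. Put
$$\beta=2^{-\sigma(C+1)-1}\frac{mw}{au}\qquad\text{and}\qquad D^*=\min\{D_q(Z):Z\subset U,\ |Z|\geq\beta u\}.$$
We check below that $\beta\geq e^{-O(\psi)}$. So $D^*>C$ by \eqref{eq:done}, and $D^*\geq\beta^Tw/C$ by \eqref{eq:robust}. Choose a positive integer $c$ with $D^*/2\leq Cc<D^*$.

Let $Y_1\subset Y$ with $|Y_1|\geq|Y|/2$. For $x\in Y_1$, let $Z_x$ be the set of neighbors of $x$ in $Y_1$ that have no common neighbor with $x$ in $X$. We claim that the first outcome of Lemma~\ref{lem:greedy} holds for some $Z_x$. Otherwise every $x$ has a set $J(x)$ as in the second outcome, and $J(x)$ contains no neighbor of $x$. Sample $X^*\subset X$ with probability $1/2$. Let $Y_2$ consist of those $x\in Y_1$ with $N(x)\cap X\subset X^*$ and $J(x)\cap X^*=\emptyset$. For some outcome, $|Y_2|\geq2^{-\sigma(C+1)}|Y_1|\geq\beta u$. Every $x\in Y_2$ has $|Z_x\cap Y_2|<Cc$, and the sets $N(z)\cap Y_2$ for $z\in X$ form a $q$-cover of $Y_2$. Hence $D_q(Y_2)\leq Cc<D^*$, a contradiction.

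By Lemma~\ref{lem:refine}, every such $Y_1$ therefore contains a vertex $x$ and a spread star $N_x$ of size $w'=\lceil Cc/(2\sigma)\rceil$ and clique number at most $q'=q(Cc)$. Note that $q'\geq q$, because $D_q(U)\geq D^*>Cc$.

Choose such stars one at a time, avoiding all earlier centers and all vertices that already lie in $4w'$ stars. While fewer than $|Y|/4$ stars have been chosen, less than half of $Y$ is excluded. So we obtain a set $P\subset Y$ of $\lceil|Y|/4\rceil$ centers. Lemma~\ref{lem:sample} applies with $p=m/(16a^2|Y|)\leq1/(16aw)$ and $b=64a^2$. The new frame satisfies \eqref{eq:inv} with $q'$. Since $w'\geq\beta^Tw/(4\sigma C)$, we have
$$\log\frac u{mw'}\leq(T+1)\Big(\log\frac u{mw}+O(1)\Big).$$
So in each of the $s$ steps $\log(1/\beta)=O(T^{s-1}\log T)=O(\psi)$, as promised.

We end with a frame $(X,Y)$ of rank $s+3$ whose constant does not depend on $C$. The set $X_0=X\cap U$ has size at most $sm$. Choose $C$ so large that $g(C)\geq s/\eps$ in Lemma~\ref{lem:finish}. The set given by that lemma has at most one vertex in each $P_i$, because of the auxiliary vertices. This defines $I$ and the $y_i$, and $|I|\geq sm/\eps\geq M/C$. For $i\in I$, the auxiliary vertices of $P_i$ belong to the independent set $X$, so $X_0\cap P_i=\emptyset$.
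\end{proof}

\begin{lemma}\label{lem:blocks}
There are a partition $U=U^1\cup U^2$, such that no vertex of $S$ has neighbors in both parts, and disjoint nonempty sets $Z_1,\dots,Z_M\subset U$ with $M=\Omega(u/(T^4D))$, satisfying the following. Every vertex of $Z_i$ has $\Omega(Tt)$ neighbors in $Z_i$ in the opposite part, and at most $t$ neighbors in the other sets together.
\end{lemma}
\begin{proof}
At least $u/(2T)$ vertices of $G[U]$ have degree at least $D/4$. Otherwise, deleting them would contradict \eqref{eq:robust} with $q=1$. So $G[U]$ has at least $uD/(16T)$ edges, and half of this number remain after deleting any $u/(32T)$ vertices. Repeated use of Lemma~\ref{lem:HMST} gives at least $u/(32TD)$ disjoint sets, each with at most $D$ vertices and $\Omega(D^2/T^2)$ edges.

Sample these sets with probability $1/(4T^3)$. Split $S$ into two parts at random, and put each vertex of $U$ into $U^1$ or $U^2$ according to its neighbor in $S$. Call an edge inside a sampled set good if it joins $U^1$ to $U^2$ and each end has at most $t$ neighbors in the other sampled sets. The two ends have different neighbors in $S$, so by Markov's inequality the edge is good with probability at least $1/4$. Thus in a sampled set, with probability at least $1/8$, at least $1/8$ of the edges are good. In each such set the good edges contain a subgraph of minimum degree $\Omega(D/T^2)$. Let the $Z_i$ be the vertex sets of these subgraphs, for an outcome in which their number is at least its expectation.
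\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let $\eps>0$ be small. In each $Z_i$, take $t$ neighbors in $U^1$ of one vertex of $U^2$. Apply Lemma~\ref{lem:run} to these sets with $\eps\min\{c_\eps,1\}/2$ in place of $\eps$. We obtain $I$, $X_0$ and vertices $y_i\in Z_i\cap U^1$.

For $i\in I$, take $N(y_i)\cap Z_i\cap U^2$, and delete from it all neighbors of $X_0\cup\{y_j:j\in I\setminus\{i\}\}$. At most $2t|I|$ vertices are deleted in total, so at least half of these sets still contain $t$ vertices. Apply Lemma~\ref{lem:run} with $\eps$ to $t$-element subsets of them. We obtain $I'\subset I$, $X_0'$ and vertices $y_i'$, where $|I'|\geq c_\eps|I|/2$. Thus $|X_0|,|X'_0|\leq\eps|I'|$, and $|S|=o(|I'|)$ by \eqref{eq:S}.

Consider the subgraph induced by $X_0$, $X_0'$, the vertices $y_i,y_i'$ for $i\in I'$, and the neighbors of these $y_i,y_i'$ in $S$. It consists of two disjoint $C_4$-free bipartite graphs, joined only by the matching $\{y_iy_i':i\in I'\}$. A $C_4$ would have to use two edges of the matching and an edge $y_iy_j$, so there is none. This graph has $(2s+3)|I'|$ edges and at most $(2+3\eps)|I'|$ vertices. For small $\eps$ its average degree exceeds $k$, a contradiction.
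\end{proof}

\section{Anticomplete pairs in bipartite graphs}\label{sect:pair}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
As in \cite{Tomon}, replace each vertex of $A$ by $|B|$ twins and each vertex of $B$ by $|A|$ twins. In a $C_4$-free graph a vertex with a twin has degree at most 1, so still $\db(G)\leq k$. We may therefore assume that $|A|=|B|=n$, and look for an anticomplete pair with both sets of size $ne^{-O(\psi)}$.

For sets $A'\subset A$ and $B'\subset B$ of equal size, let $D(A',B')$ be one more than the maximum degree between them. We are done if we meet such a pair with $|A'|\geq ne^{-O(\psi)}$ and $D(A',B')=O(1)$, so assume that we do not. Inside the subgraph given by Lemma~\ref{lem:AFN}, choose $(A_1,B_1)$ maximizing $|A_1|^T/D(A_1,B_1)$. Put $u=|A_1|$ and $D=D(A_1,B_1)$. Then $u\geq ne^{-O(\psi)}$ and $D\leq2u/(\log n)^4$. Every subpair satisfies $D(A',B')\geq(|A'|/u)^TD$.

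In particular one side, say $A_1$, contains a set $P$ of $\lceil u/(2T)\rceil$ vertices of degree at least $D/4$. Put $p=1/(16D)$ and $m=2p|P|\geq(\log n)^2$. The pair $(\emptyset,B_1)$ is a frame of rank 0 and weight $D$. Lemma~\ref{lem:sample} turns it into a frame of rank 1 and weight $w=\lceil D/4\rceil$, so that $mw=\Omega(u/T)$. We raise the rank $s$ more times.

Given a frame $(X,Y)$ with $X\subset A_1$, $Y\subset B_1$, weight $w$ and constant $a$, put $\beta=2^{-\sigma(C+1)-3}mw/(au)$. Let $D^*\geq\beta^TD$ be the minimum of $D(A',B')$ over subpairs with $|A'|\geq\beta u$. We check below that $\beta\geq e^{-O(\psi)}$, so $D^*>2C$. Choose a positive integer $c$ with $D^*/4\leq Cc<D^*/2$.

Let $A'\subset A_1$ and $Y_1\subset Y$ each contain at least half of the respective set. We claim that the first outcome of Lemma~\ref{lem:greedy} holds for $N(x)\cap Y_1$ for some $x\in A'$. Otherwise every $x$ has a set $J(x)$, which has at most $\sigma Ca\sqrt m\,w\leq|Y_1|/2$ neighbors in $Y$. Sample $X^*\subset X$ with probability $1/2$, and let
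$$A''=\{x\in A':J(x)\cap X^*=\emptyset\},\qquad Y_2=\{y\in Y_1:N(y)\cap X\subset X^*\}.$$
Then $\E|A''||Y_2|\geq2^{-\sigma(C+1)-1}|A'||Y_1|$. So for some outcome both sets have size at least $2\beta u$. Each vertex of $A''$ has fewer than $Cc$ neighbors in $Y_2$. Pass to subsets of equal size, and then keep the half of each side with the lowest degrees. This gives a subpair of size at least $\beta u$ with $D(\cdot,\cdot)\leq2Cc<D^*$, a contradiction.

So some $x\in A'$ has a spread star of size $w'=Cc$ in $Y_1$, and $x\notin X$ because $C>1$. Choosing greedily as before, we get $\lceil u/4\rceil$ such stars with distinct centers, with each vertex of $Y$ in at most $5w'u/|Y|$ of them. Lemma~\ref{lem:sample} applies with $p=m/(2u)$ and $b=8a$. Since $w'\geq\beta^TD/4$, we have
$$\log\frac u{mw'}\leq T\Big(\log\frac u{mw}+O(1)\Big)+O(\log T).$$
So $\log(1/\beta)=O(T^{s-1}\log T)=O(\psi)$ in each of the $s$ steps.

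We end with a frame of rank $s+1$ with $|X|\leq(s+1)m$. Lemma~\ref{lem:finish} then gives an induced $C_4$-free subgraph of average degree at least $2(s+1)g(C)/(g(C)+s+1)$. This exceeds $k$ when $C$ is large, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Corollary~\ref{cor:main} determines the exponent only for $2s+2<k<2s+3$. For $2s+3\leq k\leq2s+4$, and thus for every integer $k\geq7$, our bounds $1-1/s$ and $1-1/(s+1)$ do not meet. We expect the smaller value to be correct for all $k<2s+4$. One way to prove this would be to replace the matching in Section~\ref{sect:color} by a forest of large stars.

For $k<5$, Theorem~\ref{thm:color} gives a polylogarithmic bound. This is the right form when $4\leq k<5$. The shift graph, in which $(a,b)$ is adjacent to $(b,c)$ for all $a<b<c$, is triangle-free and has logarithmic chromatic number. It is a union of complete bipartite graphs with each vertex in at most two of them. A $C_4$-free induced subgraph meets each of them in a star or an edgeless graph, so $\db\leq4$.

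For anticomplete pairs a larger gap remains: the exponent lies between $1-O(1/\sqrt k)$ and $1-2/k$. In the bipartite setting one of the two sets may be much smaller than the other, and the construction of Section~\ref{sect:lower} does not control such pairs. We do not know whether the exponent is $1-\Theta(1/\sqrt k)$.

\end{document}
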